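\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\tr{\operatorname{tr}}
\def\thit{t_{\mathrm{hit}}}

\title[Anti-concentration and local limit theorems for cover times]
{Anti-concentration and local limit theorems for cover times of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cover time; anti-concentration; local limit theorem; vertex-transitive
graph; Gaussian free field}

\begin{document}

\begin{abstract}
The cover time $\tau$ of a finite connected graph is the number of steps that
simple random walk needs to visit all the vertices. Upper bounds on its
fluctuations are known for every graph, and limit laws for particular families.
We prove that, on every graph with $n$ vertices and from every starting point,
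$\PP(\tau=t)\le C/n$ for all $t$. The order $1/n$ is optimal. On
vertex-transitive graphs, we replace $n$ by the maximal hitting time, and we show
that every limit law at this scale also holds locally. This gives a local limit
theorem with Gumbel density for the cover time of $(\ZZ/N\ZZ)^d$, $d\ge3$,
refining a theorem of Belius.
\end{abstract}

\maketitle

\section{Introduction}

The cover time measures how long a random search takes to exhaust a network. It
has been studied in combinatorics, in computer science and in connection with
the extremes of Gaussian fields (see \cite{AF} for the classical theory).

Let $G=(V,E)$ be a connected graph with $n\ge3$ vertices, without loops or
multiple edges. We write $d(x)$ for the degree of $x$, and $(S_k)_{k\ge0}$ for the
simple random walk on $G$. Its transition matrix is $P$ and its stationary law is
$\pi(x)=d(x)/(2|E|)$. The laws $\PP_v$ and $\PP_\pi$ correspond to $S_0=v$ and to
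$S_0\sim\pi$. Let $T_A:=\min\{k\ge0:S_k\in A\}$ and $T_x:=T_{\{x\}}$. The
{\it cover time}, the {\it last vertex} and the {\it maximal hitting time} are
$$\tau:=\max_{x\in V}T_x,\qquad L:=S_\tau,\qquad \thit:=\max_{x,y}\EE_y[T_x].$$

\medskip\noindent{\bf Anti-concentration.}\\
Three kinds of results describe the law of $\tau$.
\begin{itemize}
\item {\it Its size.} Feige \cite{Feige} proved that
$\EE_v[\tau]\ge(1-o(1))n\log n$. Ding, Lee and Peres \cite{DLP} determined the
order of $\max_v\EE_v[\tau]$ on every graph. Dubroff and Kahn \cite{DK} showed
that covering in linear time is exponentially unlikely.
\item {\it Upper bounds on its fluctuations.} Aldous \cite{Aldous} proved that
$\tau$ is concentrated when $\thit$ is negligible compared with its mean. Zhai
\cite{Zhai} obtained exponential concentration.
\item {\it Limit laws.} Belius \cite{Belius} proved a Gumbel limit for tori of
dimension $d\ge3$. Berestycki, Hermon and Teyssier \cite{BHT} characterized the
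vertex-transitive graphs of bounded degree with this behaviour. The binary tree
is treated in \cite{CLS,DRZ}.
\end{itemize}
These results leave open the question of how concentrated $\tau$ can be on a
general graph. The closest estimate we know concerns a single target: Norris,
Peres and Zhai \cite{NPZ} proved that $\PP_v(T_x=t)=O(t^{-1}\log n)$. Summed over
$x$, this gives no decay at times of order $n\log n$. Our first theorem answers
the question up to a constant factor.

\begin{thm}\label{thmAC}
There is an absolute constant $C$ such that, for every connected graph with $n$
vertices, every $v\in V$ and every integer $t$,
$$\PP_v(\tau=t)\le \frac Cn .$$
Moreover, for every $x\in V$, we have
$\PP_v(\tau=t,\,L=x)\le 11\,\PP_v(L=x)/\EE_\pi[T_x]$.
\end{thm}

In particular, the variance of $\tau$ is at least $cn^2$ for large $n$, with $c>0$
absolute. On the complete graph this variance is at most $2n^2$, so the order
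$1/n$ cannot be improved. The first bound does not extend to weighted graphs: on
a path with conductances $2^i$, started from the light end, the variance is $O(n)$.

\medskip\noindent{\bf Local limit theorem.}\\
Assume now that $G$ is vertex-transitive. The law of $\tau$ does not depend on
the starting point, and $H:=\EE_\pi[T_x]$ does not depend on $x$. We will check
the standard inequalities
\begin{equation}\label{Hbounds}
(n-1)/2\le H\le\thit\le2H .
\end{equation}

\begin{thm}\label{thmLLT}
\begin{itemize}
\item[(a)] There is an absolute constant $C$ such that, on every vertex-transitive
graph and for all integers $t$ and $u\ge1$,
$$\PP(\tau=t)\le\frac CH,\qquad
\big|\PP(\tau=t+u)-\PP(\tau=t)\big|\le\frac CH\Big(\frac uH\Big)^{1/4}.$$
\item[(b)] Consider a sequence of vertex-transitive graphs, with cover times
$\tau_k$ and mean hitting times $H_k$. Let $a_k\in\RR$ and $b_k\to\infty$ with
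$b_k=O(H_k)$. If $(\tau_k-a_k)/b_k$ converges in distribution, then the limit has
a bounded H\"older continuous density $h$, and
$$\lim_{k\to\infty}\ \sup_{t\in\ZZ}
\Big|b_k\PP(\tau_k=t)-h\Big(\frac{t-a_k}{b_k}\Big)\Big|=0 .$$
\end{itemize}
\end{thm}

There is no assumption on the degree, and no parity correction is needed on
bipartite graphs. (On a star, which is not transitive, $\tau$ has a fixed parity.)
On the planar torus of side $N$, part (a) shows that the fluctuations are at
least of order $N^2\log N$. Part (b) takes convergence in distribution as an
input, and we do not prove any new convergence of this kind. With the known
Gumbel limits, it gives the following.

\begin{thm}\label{thmG}
Consider one of the following sequences of graphs:
\begin{itemize}
\item[(a)] the tori $(\ZZ/N\ZZ)^d$ with $d\ge3$ fixed and $N\to\infty$; we set
$b:=g_dN^d$, where $g_d$ is the expected number of visits to $0$ of simple random
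walk on $\ZZ^d$ started at $0$;
\item[(b)] vertex-transitive graphs of fixed degree with $n\to\infty$, whose
diameter $D$ satisfies $D^2\log n=o(n)$; we set $b:=\thit$.
\end{itemize}
Then, uniformly in $t\in\ZZ$,
$$\PP(\tau=t)=\frac1b\exp\big(-s-e^{-s}\big)+o\Big(\frac1b\Big),
\qquad\text{where } s=\frac tb-\log n .$$
\end{thm}

To our knowledge, no local limit theorem was known for these tori.

The proofs isolate loops of the trajectory which are independent once the rest of
the path is given. This device was used for local limit theorems for random
walks in random scenery in \cite{CGPS,CGP}, with loops of bounded length. Here we
use, at each newly discovered vertex, all the loops made there before the next
discovery. The law of their total length depends on the order of discovery only
through the last vertex, and it is spread out on the scale of the hitting time of
that vertex. The determinant identity behind this fact is classical for Wilson's
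algorithm \cite{Marchal}. A related enumeration of covering paths appears in
\cite{FM}.

\section{Proof of the anti-concentration theorem}

We start with four lemmas. For a nonempty set $U\subsetneq V$, let $P_U$ be the
restriction of $P$ to $U\times U$. It is self-adjoint in $\ell^2(\pi)$. Its
spectral radius $\lambda(U)\in[0,1)$ is an eigenvalue, and we set
$\gamma(U):=1-\lambda(U)$. We have $\PP_v(T_{V\setminus U}>k)=(P_U^k{\bf 1})(v)$
for $v\in U$, and $\pi(v)\ge n^{-2}$. Hence
\begin{equation}\label{tails}
\PP_\pi(T_{V\setminus U}>k)\le\lambda(U)^k,\qquad
\PP_v(T_{V\setminus U}>k)\le n\,\lambda(U)^k .
\end{equation}
For $v\in U$ and $x\notin U$, we define
$$q_k(U,v,x):=\PP_v\big(\{S_0,\dots,S_{k-1}\}=U,\ S_k=x\big).$$

\begin{lem}\label{loops}
There is a power series $B$ with nonnegative coefficients such that
$$\sum_{k}q_k(U,v,x)z^k=\frac{B(z)}{\det(I-zP_U)},\qquad 0\le z\le1 .$$
\end{lem}

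\begin{proof}
Fix an enumeration $y_1=v,y_2,\dots,y_r$ of $U$. Set $y_{r+1}:=x$,
$U_0:=\emptyset$ and $U_i:=\{y_1,\dots,y_i\}$. Consider a path counted by some
$q_k(U,v,x)$ which discovers the vertices in this order. Its portion between the
first visits to $y_i$ and to $y_{i+1}$ stays in $U_i$ until its final step. Cut
this portion at its last visit to $y_i$. We obtain
\begin{itemize}
\item a loop based at $y_i$ and contained in $U_i$, possibly of length zero;
\item a path from $y_i$ to $y_{i+1}$ whose intermediate vertices lie in $U_{i-1}$.
\end{itemize}
Conversely, any choice of these $2r$ pieces gives exactly one path with the
prescribed order of discovery. By Cramer's rule, the generating function of the
$i$-th loop is
$$(I-zP_{U_i})^{-1}(y_i,y_i)=\frac{\det(I-zP_{U_{i-1}})}{\det(I-zP_{U_i})},$$
the empty determinant being $1$. The product over $i\le r$ equals
$1/\det(I-zP_U)$, whatever the enumeration. We let $B$ be the sum, over the
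enumerations, of the product of the generating functions of the $r$ other pieces.
\end{proof}

\begin{lem}\label{atoms}
We have $\max_kq_k(U,v,x)\le11\,\gamma(U)\sum_kq_k(U,v,x)$.
\end{lem}

\begin{proof}
We may assume that the sum is positive. Write $\lambda=\lambda(U)$,
$\gamma=\gamma(U)$ and $t_j:=\tr(P_U^j)\ge0$. By Lemma \ref{loops}, the normalized
sequence $(q_k)$ is the law of a sum of two independent integer random variables.
One of them, say $W$, satisfies
$$\EE[z^W]=\frac{\det(I-P_U)}{\det(I-zP_U)}
=\exp\Big(\sum_{j\ge1}\frac{t_j}{j}(z^j-1)\Big).$$
So $W$ is compound Poisson, and its jumps of size $j$ have intensity $t_j/j$.

The eigenvalues $\beta$ of $P_U$ lie in $(-1,1)$, so that
$$t_{2i}+t_{2i+1}=\sum_\beta\beta^{2i}(1+\beta)\ge\lambda^{2i}+\lambda^{2i+1}.$$
We can therefore choose $s_j\in[0,t_j]$ with $s_1=0$ and
$s_{2i}+s_{2i+1}=\lambda^{2i}+\lambda^{2i+1}$ for all $i\ge1$. Note that
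$s_j\le2$. The compound Poisson variable $W'$ with intensities $s_j/j$ is an
independent summand of $W$. Convolution does not increase the largest atom, so it
is enough to bound $p_k:=\PP(W'=k)$.

Let $k\ge1$, and let $j_0\le k+1$ be the smallest even integer not less than $k$.
Grouping the terms in pairs, we get
$$\sum_{j\ge k}\frac{s_j}j\ge\sum_{j\ge j_0}\frac{\lambda^j}{j+1}
\ge\sum_{j>j_0}\frac{\lambda^j}{j}\ge\log\frac1\gamma-1-\log(k+1).$$
On the event $\{W'<k\}$ there is no jump of size $k$ or more. Thus
$\PP(W'<k)\le e(k+1)\gamma$, and in particular $p_0\le2e\gamma$. For $k\ge1$,
differentiating the generating function of $W'$ gives
$$kp_k=\sum_{j=1}^ks_jp_{k-j}\le2\,\PP(W'<k)\le2e(k+1)\gamma .$$
Hence $p_k\le4e\gamma\le11\gamma$.
\end{proof}

We will apply Lemma \ref{atoms} with $U=V\setminus\{x\}$. We then have to show
that a vertex which is quickly hit is unlikely to be the last one. This needs a
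bound on the lower tail of $\tau$. We deduce it from an estimate of entropic
repulsion type (see \cite{BDZ} for the lattice free field).

\begin{lem}\label{gauss}
Let $\theta\in(0,1]$. Let $J$ be a symmetric $n\times n$ matrix with nonnegative
entries, zero diagonal and operator norm at most $1/(1+\theta)$. If $\phi$ is a
centered Gaussian vector with covariance $(I-J)^{-1}$, then
$$\PP(\phi_x>0\text{ for all }x)\le\exp\Big(-\frac{n\theta}{16}\log\frac1\theta\Big).$$
\end{lem}

\begin{proof}
Let $M:=I-J$ and let $p$ be the probability to be estimated. Denote by $\PP^+$ the
law of $\phi$ conditioned on all its coordinates being positive. Set
$a:=\EE^+[\phi]$ and $Q:=\langle a,Ma\rangle$. By Jensen's inequality,
$$e^{Q/2}=\EE\big[e^{\langle Ma,\phi\rangle}\big]
\ge p\,\EE^+\big[e^{\langle Ma,\phi\rangle}\big]\ge p\,e^{Q}.$$
So $p\le e^{-Q/2}$, and it remains to prove that
$Q\ge\frac18n\theta\log(1/\theta)$.

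Under $\PP^+$ and given the other coordinates, $\phi_x$ is a Gaussian variable
with mean $m_x:=(J\phi)_x\ge0$ and variance $1$, conditioned to be positive. The
mean of this conditioned variable is at least $\sqrt{2/\pi}$. It is also at least
$m_x+(2\pi)^{-1/2}e^{-m_x^2/2}$. Moreover $\PP^+(m_x\le2(Ja)_x)\ge1/2$, by Markov's
inequality. It follows that
$$a_x\ge\sqrt{\frac2\pi},\qquad
(Ma)_x=\EE^+[\phi_x-m_x]\ge\frac1{2\sqrt{2\pi}}\,e^{-2(Ja)_x^2}.$$
We multiply these bounds and sum over $x$. Since $|Ja|\le|a|$ for the Euclidean
norm, convexity gives the first of the two inequalities
$$Q\ge\frac n{2\pi}\,e^{-2|a|^2/n},\qquad Q\ge\frac\theta2|a|^2 .$$
The second one comes from the bound on the norm of $J$. If
$|a|^2\ge\frac n4\log(1/\theta)$, we conclude with the second inequality.
Otherwise the first one gives
$Q\ge\frac n8\sqrt\theta\ge\frac n8\theta\log(1/\theta)$.
\end{proof}

\begin{lem}\label{lower}
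For every $v\in V$, every $\theta\in(0,1]$ and every integer $m\ge0$,
$$\PP_v(\tau\le m)\le5n^2\exp\Big(\theta m-\frac{n\theta}{32}\log\frac1\theta\Big).$$
\end{lem}

\begin{proof}
We use the following theorem of Zhai \cite[Theorem 3.1]{Zhai} (see also
\cite{Lupu}). Consider a finite connected network with conductances $c_{xy}$ and
root $o$, and set $c_x:=\sum_yc_{xy}$. Let $\eta$ be the Gaussian field with
$\eta_o=0$ and density proportional to
$\exp(-\frac12\sum_{\{x,y\}}c_{xy}(\eta_x-\eta_y)^2)$. Run the network walk from
$o$, with exponential holding times of mean one, until it has spent a time $uc_o$
at $o$. Let $c_x\ell_x$ be the time it has then spent at $x$. The theorem says that
$(\sqrt{2\ell_x})_x$ is stochastically dominated by
$(\max(\eta_x+\sqrt{2u},0))_x$. In particular,
\begin{equation}\label{dom}
\PP(\ell_x>0\text{ for all }x\ne o)\le\PP(\eta_x+\sqrt{2u}>0\text{ for all }x\ne o).
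\end{equation}

We give conductance $1$ to the edges of $G$, and we join each $x\in V$ to a new
vertex $o$ with conductance $\theta d(x)$. We take $u:=1/c_o$. With probability
$1-e^{-1}$, the walk makes at least one excursion from $o$. The first excursion
enters $V$ at $v$ with probability $\pi(v)\ge n^{-2}$. It then moves as the simple
random walk on $G$, killed independently at each step with probability
$\theta/(1+\theta)$. So the left-hand side of \eqref{dom} is at least
$$(1-e^{-1})\,n^{-2}e^{-\theta m}\,\PP_v(\tau\le m).$$

The function equal to $\sqrt{2u}$ on $V$ and to $0$ at $o$ has Dirichlet energy
$2uc_o=2$. Hence the density of the law of $(\eta_x+\sqrt{2u})_{x\in V}$ with
respect to that of $(\eta_x)_{x\in V}$ has second moment $e^2$. By the
Cauchy--Schwarz inequality, the right-hand side of \eqref{dom} is at most
$$e\,\PP(\eta_x>0\text{ for all }x\in V)^{1/2}.$$
Finally, $\phi_x:=\sqrt{(1+\theta)d(x)}\,\eta_x$ has covariance $(I-J)^{-1}$, where
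$$J(x,y)=\frac{{\bf 1}_{\{x\sim y\}}}{(1+\theta)\sqrt{d(x)d(y)}} .$$
This matrix is similar to $P/(1+\theta)$, so Lemma \ref{gauss} applies. We conclude
since $e/(1-e^{-1})<5$.
\end{proof}

With $m=\lfloor An\rfloor$ and $\theta=e^{-32(A+1)}$, the bound is at most
$5n^2e^{-\theta n}$. This recovers the theorem of \cite{DK} for large $n$. We need
it at times of order $n\log n$.

\begin{proof}[Proof of Theorem \ref{thmAC}]
Write $\gamma_x:=\gamma(V\setminus\{x\})$. For $x\ne v$, we have
$\PP_v(\tau=t,L=x)=q_t(V\setminus\{x\},v,x)$. Lemma \ref{atoms} gives
\begin{equation}\label{joint}
\PP_v(\tau=t,\,L=x)\le11\,\gamma_x\,\PP_v(L=x),
\end{equation}
and this is trivial for $x=v$. Summing the first bound of \eqref{tails} over $k$,
we get $\EE_\pi[T_x]\le1/\gamma_x$. This proves the second assertion.

By \eqref{joint}, the first assertion follows from $\EE_v[\gamma_L]\le C/n$. Let
$m:=\lfloor n\log n/128\rfloor$. Lemma \ref{lower} with $\theta=n^{-1/2}$ gives
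$$\PP_v(\tau\le m)\le5n^2\exp\big(-\sqrt n\,\log n/128\big)\le C/n .$$
If $\gamma_x>384/n$, then \eqref{tails} and $\gamma_x\le1$ yield
$$\PP_v(\tau>m,\,L=x)\le\PP_v(T_x>m)\le ne^{-\gamma_xm}\le e\,n^{-2}.$$
Therefore
$$\EE_v[\gamma_L]\le\frac{384}n+\PP_v(\tau\le m)+\frac en\le\frac{C'}n .\qedhere$$
\end{proof}

\section{Proof of the local limit theorem in the transitive case}

\subsection{The function $\Theta$.}
In this section $G$ is vertex-transitive, so $P$ is symmetric and $\pi$ is uniform.
Let $1=\beta_1>\beta_2\ge\dots\ge\beta_n\ge-1$ be the eigenvalues of $P$, let
$(\psi_j)$ be a corresponding orthonormal basis of $\RR^V$, and set
$\varepsilon_j:=1-\beta_j$. For $u>0$, we always write $z:=u/(1+u)$, and we define
$$K_u:=(1-z)\sum_{k\ge0}z^kP^k=\big(I+u(I-P)\big)^{-1},\qquad
\Theta(u):=\tr K_u=\sum_{j=1}^n\frac1{1+u\varepsilon_j}.$$
The matrix $K_u$ is symmetric and stochastic, and $K_u(x,x)=\Theta(u)/n$ by
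transitivity. The Markov property at time $T_x$ gives
\begin{equation}\label{laplace}
\EE_y[z^{T_x}]=\frac{K_u(y,x)}{K_u(x,x)},\qquad\text{whence}\qquad
\EE_\pi[z^{T_x}]=\frac1{\Theta(u)} .
\end{equation}
Expanding the second identity as $u\to\infty$, we recover the classical formula
$H=\sum_{j\ge2}1/\varepsilon_j$ (see \cite{AF}). In particular $H\ge(n-1)/2$.

The next lemma rests on a packing argument in a spectral embedding, a method
developed in \cite{LO}.

\begin{lem}\label{theta}
For every $u\ge1$, we have $\Theta(u)\ge\frac18(H/u)^{1/4}$.
\end{lem}

\begin{proof}
Write $\varepsilon:=\varepsilon_2$. Since
$1/\varepsilon_j=(u+1/\varepsilon_j)/(1+u\varepsilon_j)$, we have
\begin{equation}\label{HTheta}
H\le(u+1/\varepsilon)\,\Theta(u).
\end{equation}
Let $\Pi$ be the orthogonal projection on the eigenspace of $\beta_2$. It commutes
with the automorphisms of $G$. So $|\Pi\delta_x|$ does not depend on $x$, and the
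unit vectors $F(x):=\Pi\delta_x/|\Pi\delta_x|$ have mutual distances which are
invariant under automorphisms. They satisfy $\sum_xF(x)=0$ and
$\sum_yP(x,y)F(y)=\beta_2F(x)$. Set $w:=\max(u,n)$. Then
$$\sum_yP(x,y)|F(x)-F(y)|^2=2\varepsilon,\qquad
\sum_yK_w(x,y)|F(x)-F(y)|^2=\frac{2w\varepsilon}{1+w\varepsilon}\le2w\varepsilon .$$
Let $r:=2\sqrt{w\varepsilon}$ and $B(x):=\{y:|F(y)-F(x)|\le r\}$. All these sets
have the same cardinality $\kappa$. The degree is less than $n$, so the first
identity shows that $|F(x)-F(y)|\le r$ whenever $x\sim y$. The second one shows
that $K_w(x,B(x))\ge1/2$. The eigenvalues of $K_w$ lie in $(0,1]$, so the
Cauchy--Schwarz inequality gives
$$\Theta(w)\ge\tr(K_w^2)=n\sum_yK_w(x,y)^2\ge\frac n{4\kappa}.$$

Fix $x$. As $F$ has sum zero, there is a vertex $y$ with $|F(y)-F(x)|\ge\sqrt2$.
Follow a path from $x$ to $y$. For each integer $i$ with $0\le4ri\le1$, it contains
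a vertex $x_i$ such that $|F(x_i)-F(x)|\in[4ri,4ri+r]$. The sets $B(x_i)$ are
disjoint, and there are at least $1/(4r)$ of them. Hence $n/\kappa\ge1/(4r)$, and
$$\Theta(u)\ge\Theta(w)\ge\frac1{32\sqrt{w\varepsilon}} .$$
We also have $\Theta(u)\ge\max(1,n/(1+2u))\ge w/(3u)$. Multiplying by the square of
the previous bound, we get $\Theta(u)^3\ge1/(3072\,u\varepsilon)$. With
\eqref{HTheta}, this gives
$$H/u\le\Theta(u)+3072\,\Theta(u)^4\le8^4\,\Theta(u)^4.\qedhere$$
\end{proof}

\subsection{Scheme of the proof.}
We work under $\PP_\pi$. We cut the trajectory at the last time from which it still
covers the graph before $\tau$:
$$\sigma:=\max\big\{k\le\tau:\{S_k,\dots,S_\tau\}=V\big\},\qquad Y:=S_\sigma .$$
For $y\ne x$ and $U:=V\setminus\{x,y\}$, let
$$w_s(y,x):=\PP_y\big(\{S_1,\dots,S_{s-1}\}=U,\ S_s=x\big)
=\sum_{v\in U}P(y,v)\,q_{s-1}(U,v,x).$$
The event $\{\sigma=k,\ \tau=k+s,\ Y=y,\ L=x\}$ occurs if and only if
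\begin{itemize}
\item $S_0,\dots,S_k$ avoid $x$, and $S_k=y$;
\item the next $s$ steps form a path counted by $w_s(y,x)$.
\end{itemize}
Reversing the first $k$ steps, we find that its probability is
$\pi(y)\,\PP_y(T_x>k)\,w_s(y,x)$. Consequently, given $(Y,L)=(y,x)$, the variables
$\sigma$ and $\tau-\sigma$ are independent. Their conditional laws are
$$\rho(k):=\frac{\PP_y(T_x>k)}{\EE_y[T_x]}\quad(k\ge0),\qquad
\omega(s):=\frac{w_s(y,x)}{\sum_{s'}w_{s'}(y,x)} .$$
We extend both by zero to $\ZZ$. The second law has small atoms, and the first one
is almost invariant under small shifts. The following bounds hold for every pair
$(y,x)$ of positive probability.

\begin{prop}\label{core}
We have $\max_s\omega(s)\le11\cdot2^{20}/H$.
\end{prop}

\begin{prop}\label{shift}
For every integer $u\ge1$, we have
$$\sum_{k\in\ZZ}|\rho(k+u)-\rho(k)|\le32e\,(u/H)^{1/4}.$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmLLT}]
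Given $(Y,L)$, the law of $\tau$ is $\omega*\rho$. We use
$\|\omega*f\|_\infty\le\|\omega\|_\infty\|f\|_1$, first with $f=\rho$ and then with
$f=\rho(\cdot+u)-\rho$. Averaging over $(Y,L)$ proves (a).

For (b), let $h_k$ be the piecewise linear function which takes the value
$b_k\PP(\tau_k=t)$ at $(t-a_k)/b_k$, for each $t\in\ZZ$. It is the density of
$(\tau_k+\xi-a_k)/b_k$, where $\xi$ is independent of $\tau_k$ and has the
triangular density on $[-1,1]$. Since $b_k\to\infty$, the corresponding
distribution functions $\Phi_k$ converge weakly to that of the limit law.

By (a) and $b_k=O(H_k)$, there is a constant $C'$ such that $h_k\le C'$ and
$|h_k(s)-h_k(s')|\le C'|s-s'|^{1/4}$ for all $k,s,s'$. The first bound shows that the
limiting distribution function is Lipschitz, so the $\Phi_k$ converge uniformly.
The second one gives, for every $\delta>0$,
$$\sup_{s\in\RR}\Big|h_k(s)-\frac{\Phi_k(s+\delta)-\Phi_k(s)}\delta\Big|\le C'\delta^{1/4}.$$
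Hence $(h_k)$ is a Cauchy sequence for the uniform norm. Its limit $h$ is bounded
and H\"older continuous, and it is a density of the limit law. This proves (b).
\end{proof}

\subsection{Proof of Proposition \ref{core}.}
By Lemma \ref{atoms} and the formula for $w_s(y,x)$, we have
$\max_s\omega(s)\le11\gamma(U)$. Let $u:=2^{-20}H$. We have to prove that
$u\gamma(U)\le1$, which is clear if $u<1$. If $u\ge1$, Lemma \ref{theta} gives
$\Theta(u)\ge4$. Set $T:=\min(T_x,T_y)$. By \eqref{laplace},
$$\EE_\pi[z^T]\le\EE_\pi[z^{T_x}]+\EE_\pi[z^{T_y}]\le1/2 .$$
On the other hand, \eqref{tails} gives
$$1-\EE_\pi[z^T]=(1-z)\sum_{k\ge0}z^k\,\PP_\pi(T>k)
\le\frac{1-z}{1-z\lambda(U)}=\frac1{1+u\gamma(U)} .$$
Thus $u\gamma(U)\le1$. \hfill$\square$

\subsection{Proof of Proposition \ref{shift}.}
The function $\rho$ vanishes on the negative integers and is nonincreasing on the
nonnegative ones. Therefore
$$\sum_{k\in\ZZ}|\rho(k+u)-\rho(k)|=2\sum_{k=0}^{u-1}\rho(k)
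\le2e\sum_{k\ge0}z^k\rho(k),$$
where we used $z^{-u}=(1+1/u)^u\le e$. Let
$\alpha_j:=\frac12(\psi_j(x)-\psi_j(y))^2$, so that $\alpha_1=0$. Since
$K_u(x,x)=K_u(y,y)$, we have
$$K_u(x,x)-K_u(y,x)=(1-z)\sum_{j\ge2}\frac{\alpha_j}{1-z\beta_j}.$$
With \eqref{laplace}, this yields
\begin{equation}\label{gen}
\sum_{k\ge0}z^k\,\PP_y(T_x>k)=\frac{1-\EE_y[z^{T_x}]}{1-z}
=\frac n{\Theta(u)}\sum_{j\ge2}\frac{\alpha_j}{1-z\beta_j}.
\end{equation}
This identity holds for all $u>0$ and all $y\neq x$. Letting $u\to\infty$, we get
\begin{equation}\label{mean}
\EE_y[T_x]=n\sum_{j\ge2}\frac{\alpha_j}{\varepsilon_j}.
\end{equation}
Now $1-z\beta_j\ge\varepsilon_j/2$, as one sees by treating separately the cases
$\beta_j\ge0$ and $\beta_j<0$. Dividing \eqref{gen} by \eqref{mean} and using
Lemma \ref{theta}, we obtain
$$\sum_{k\ge0}z^k\rho(k)\le\frac2{\Theta(u)}\le16\,(u/H)^{1/4},$$
which proves the proposition. \hfill$\square$

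\medskip
We can now complete the proof of \eqref{Hbounds}. The inequality $H\le\thit$ is
clear. By transitivity, $n\sum_{j\ge2}\psi_j(x)^2/\varepsilon_j$ does not depend on
$x$, so it equals $H$. Since $\alpha_j\le\psi_j(x)^2+\psi_j(y)^2$, formula
\eqref{mean} gives $\thit\le2H$.

\section{Proof of the local limit theorem in the Gumbel case}

Let $\tilde\tau$ be the cover time of the continuous-time walk with jump rate one.
We use the convergence
\begin{equation}\label{gumbel}
\PP\big(\tilde\tau/b-\log n\le s\big)\longrightarrow\exp(-e^{-s})
\qquad\text{for every }s\in\RR .
\end{equation}
It is the main theorem of \cite{Belius} in case (a) of Theorem \ref{thmG}, and it is
part of the main theorem of \cite{BHT} in case (b). In both cases,
\eqref{Hbounds} shows that $b=O(H)$ and $b\ge(n-1)/2$.

We can write $\tilde\tau=\mathcal E_1+\dots+\mathcal E_\tau$, where the
$\mathcal E_i$ are independent exponential variables of mean one, independent of
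$\tau$. Since $\tau\ge n-1$, the ratio $\tilde\tau/\tau$ tends to $1$ in probability.
By \eqref{gumbel}, $\tau$ is thus of order $b\log n$ in probability. So
$\tilde\tau-\tau$ is at most of order $\sqrt{b\log n}=o(b)$ in probability, and
\eqref{gumbel} also holds with $\tau$ in place of $\tilde\tau$.

We apply Theorem \ref{thmLLT}(b) with centering $b\log n$ and scale $b$. The
continuous density of the limit law is $s\mapsto\exp(-s-e^{-s})$, and Theorem
\ref{thmG} follows. \hfill$\square$

\end{document}
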